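\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Worst-Case Time to Agreement in Distributed Decision-Making over Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents that observe different models can select a common one by quorum response: each agent adopts a model with probability proportional to the $K$th power of its support in the neighborhood. This rule is known to reach agreement eventually. In this paper, we bound how long it takes in the worst case over connected networks of $N$ agents, for every $K>0$ and any number of models. For each fixed $K\neq1$ the expected time is $e^{\Theta(N)}$, and for $K\geq2$ it is $e^{\Theta(KN)}$. Near $K=1$ the exponent follows a square-root law: it equals $N\sqrt{|K-1|}$ up to a factor of order $\log(2/|K-1|)$ and an additive term of order $\log^2N$. The worst-case time is therefore polynomial only in a window of width $N^{-2+o(1)}$ around $K=1$. The results also bound the delay that decision-making adds to diffusion adaptation.
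\end{abstract}

\section{Introduction}
Colonies of ants and schools of fish choose among competing options without a leader. Their behavior is often described by a quorum response, in which the chance of adopting an option grows steeply with the number of companions that have adopted it \cite{Sumpter}. Tu and Sayed \cite{Tu} built such a rule, with a steepness exponent $K$, into an adaptive network whose agents receive data from two models. They proved that the agents eventually agree on any connected network \cite[Thm.~2]{Tu}, and that a modified diffusion strategy is unbiased once they agree \cite[Thm.~1]{Tu}. Under the approximation that every neighborhood has the composition of the whole network, they also showed that increasing $K$ speeds up agreement \cite[Thm.~4]{Tu}. No bound on the time to agreement was given for general topologies.

Later work on adaptive networks improved the classification of neighbors \cite{Zhao} and proposed another decision rule for more than two models \cite{Khawatmi}. The quorum rule itself was simulated in \cite{Yang}, where a moderate exponent was found to be fastest. For $K=1$ the rule is the voter model, whose agreement time is $O(N^3\log N)$ \cite{Hassin}, and $O(N^3)$ in its lazy version \cite{Kanade}. Nonlinear rules have been analyzed on particular topologies, including complete graphs \cite{Becker,Mossel}, expanders \cite{Quasi}, and, for weak nonlinearity, the three-dimensional torus \cite{Agarwal}. Closest to our question, Shimizu and Shiraga \cite{SBM} showed that best-of-two and best-of-three voting can take $2^{\Omega(N)}$ steps on networks with two communities. We are not aware of a matching upper bound for all networks, or of worst-case results for weakly nonlinear rules.

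We provide both. The upper bounds hold on every connected network and for any number of models, and the lower bounds use only two models. The square-root law near $K=1$ is the less expected part, since an interface on a path or a fluctuation in a clique faces a barrier of order at most $N|K-1|$. The slowest networks we find combine an expander with cliques of many sizes.

\section{Decision-Making Strategy}
Consider a network of $N$ nodes. Node $k$ has neighborhood $\Nb_k$, of size $n_k$.
\begin{assumption}[Connected network]
The network is undirected and connected, and $k\in\Nb_k$ for all $k$.
\end{assumption}
\noindent Let $\g_t(k)$ be the model desired by node $k$ at time $t$, and let $n_k^q(t)$ be the number of nodes in $\Nb_k$ that desire model $q$. Given the past, the nodes update independently according to
\begin{equation}\label{rule}
\Prb(\g_{t+1}(k)=q)=\frac{[n_k^q(t)]^K}{\sum_{q'}[n_k^{q'}(t)]^K},\qquad K>0.
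\end{equation}
For two models this is the rule of \cite{Tu}. As in the agreement theorem there, we assume that the nodes identify the models of their neighbors correctly.

Let $\T$ be the first time at which all nodes desire the same model. We denote by $T^\star(N,K)$ the largest value of $\E\T$ over all networks with at most $N$ nodes and all initial choices of models. Throughout, $\eps=|K-1|$, logarithms are natural, and $c,C$ are positive absolute constants that may change from line to line.

\begin{thm}\label{main}
There is an absolute $N_0$ such that the following holds for $N\geq N_0$. If $0<K\leq2$, then
\begin{equation}\label{maineq}
c\sqrt\eps\,N-C\log^2N\;\leq\;\log T^\star(N,K)\;\leq\;C\sqrt\eps\,N\log(2/\eps)+C\log N,
\end{equation}
where $\sqrt\eps\log(2/\eps)$ is read as zero at $\eps=0$. If $K\geq2$, then
\begin{equation}
cKN\leq\log T^\star(N,K)\leq CKN.
\end{equation}
\end{thm}
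\begin{proof}
Combine Theorems \ref{upper}, \ref{near} and \ref{lower} with Lemma \ref{cliques}.
\end{proof}
\noindent Thus $T^\star=e^{\Theta(N)}$ for each fixed $K\neq1$, and the coefficient of $N$ behaves like $\eps^{1/2+o(1)}$ as $K\to1$. The worst-case time is polynomial when $\eps=O(N^{-2})$ and superpolynomial when $\eps\geq CN^{-2}\log^4N$.

We now reduce the upper bounds to two models. For $g\in\{0,1\}^N$, let $x_k$ be the fraction of ones in $\Nb_k$. Under (\ref{rule}), node $k$ next takes the value one with probability $f(x_k)$, where
\begin{equation}
f(x)=\frac{x^K}{x^K+(1-x)^K}.
\end{equation}
We realize this by comparing $f(x_k)$ with an independent uniform variable. Since $f$ is increasing, the process is monotone in its initial state, and increasing events are positively correlated by Harris's inequality \cite{Harris}. Both facts remain true when prescribed nodes are \emph{held} at prescribed values at prescribed times.

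\begin{lem}\label{reduce}
Suppose that, for every node $v$, the two-model process started with a single one at $v$ reaches the all-one state within $t$ steps with probability at least $\alpha$. Then $\E\T\leq Nt/\alpha$ for any number of models and any initial state.
\end{lem}
\begin{proof}
Suppose at least two models are present, and fix one of them. If $K\geq1$, mark the nodes that desire it. If $K<1$, mark the nodes that do not. Since $x^K$ is superadditive in the first case and subadditive in the second, a node with a fraction $x$ of marked neighbors is marked next with probability at least $f(x)$. So all nodes become marked within $t$ steps with probability at least $\alpha$, in which case some model has disappeared. Models never reappear, and fewer than $N$ can disappear.
\end{proof}

When $K=1$, each node copies a uniformly chosen member of its neighborhood. Tracing these choices backward in time gives coalescing random walks \cite{Liggett} with transition probabilities $P(k,l)=1/n_k$ for $l\in\Nb_k$. The matrix $P$ is self-adjoint for the inner product $\langle\phi,\chi\rangle=\sum_kn_k\phi(k)\chi(k)$, whose norm we denote by $\|\cdot\|$. The \emph{volume} of a set is the sum of $n_k$ over its nodes.

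\section{Agreement for an Arbitrary Exponent}
One way to reach agreement is to convert the nodes in order of their distance from $v$. The probability of this trajectory may be as small as $e^{-\Theta(KN\log N)}$, because a node may have only one converted neighbor. We remove the logarithm by converting a few nodes ahead of the front. The next lemma does this with random shifts, a device familiar from graph decompositions \cite{Miller}.

\begin{lem}\label{schedule}
Let $d$ be an integer-valued function on the nodes such that every $k\neq v$ has a neighbor with smaller $d$. Suppose $|d(k)-d(l)|\leq b$ for all neighbors $k,l$, where $b\geq1$ is an integer. Let $Y$ be a set containing $v$, and let $0<p\leq1$. Then there are integers $t_k\leq2d(k)$ with the following properties, where $S_t=\{k:t_k\leq t\}$.
\begin{enumerate}
\item Every $k\in Y$ has $t_k\leq2d(k)-3b$.
\item Every $k\neq v$ has a neighbor $l$ with $t_l<t_k$.
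\item It holds that
\begin{equation}\label{cost}
\Sigma\triangleq\sum_k\sum_{t=t_k}^{2d(k)-1}\left(1+\log\frac{n_k}{\max\{1,|\Nb_k\cap S_{t-1}|\}}\right)\leq Cb^2\Big(b+\log\frac2p\Big)(|Y|+pN).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}
\noindent Note that $S_{t_v}=\{v\}$, and that $\Nb_k\cap S_{t-1}$ is nonempty whenever $k\in S_t$ and $t>t_v$. Also $f(x)\geq x^K/2$. Hence, provided each $S_{t-1}$ carries the value one, the probabilities of the value one at the pairs $(k,t)$ in (\ref{cost}) with $t>t_v$ have product at least $e^{-(1+K)\Sigma}$.

\begin{thm}\label{upper}
For all $N\geq2$ and $K>0$, it holds that $\log T^\star(N,K)\leq C(1+K)N$.
\end{thm}
\begin{proof}
Apply Lemma \ref{schedule} with $d$ the distance from $v$, $b=p=1$, and $Y$ the set of all nodes. Then $\Sigma\leq CN$. Start the process at time $t_v$ with a single one at $v$, and require the value one on $S_t$ at every time $t$. For $t\geq2d(k)$ we have $\Nb_k\subseteq S_{t-1}$, so the requirement at $(k,t)$ follows from the earlier ones. The remaining requirements hold with probability at least $e^{-(1+K)\Sigma}$. They give the all-one state after at most $2N+\Sigma$ steps, and Lemma \ref{reduce} applies.
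\end{proof}
\noindent For two models, the argument uses only that $f$ is increasing, $f(1)=1$ and $f(x)\geq x^K/2$. It therefore also bounds best-of-three voting by $e^{CN}$ on every connected graph with self-loops, which is the order of the lower bound in \cite{SBM}.

\section{Agreement for a Nearly Linear Response}
For small $\eps$ we compare the rule with the voter model. The comparison costs $O(\eps^2)$ in log-probability for each update of a node whose neighborhood is divided. We also pay for steering the backward walks, so we need to know how quickly their number falls.

\begin{lem}\label{density}
Let $m\leq N$ be an integer larger than an absolute constant, and let $\tau=2\lceil112m^3\log m\rceil$. If coalescing walks start from all nodes, the expected number of walks after $\tau$ steps is at most $60N/m$.
\end{lem}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}
\noindent We build a front that spends $O(\tau)$ steps at each node and steers each surviving walk at a cost of $O(\log m)$. The total cost is of order $(\eps^2m^3+1/m)N\log m$, and the two terms balance at $m=\eps^{-1/2}$.

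\begin{thm}\label{near}
For all $N\geq2$ and $0<K\leq2$, the upper bound in (\ref{maineq}) holds.
\end{thm}
\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\section{Slow Networks}\label{slow}
Away from $K=1$, a standard argument with cliques suffices.
\begin{lem}\label{cliques}
For each $\eps_0>0$ there is $c_0>0$ such that $\log T^\star(N,K)\geq c_0(1+K)N$ whenever $\eps\geq\eps_0$ and $N\geq1/c_0$.
\end{lem}
\begin{proof}
For $K>1$, join two cliques of size $n=\lfloor N/2\rfloor$ by an edge and give them opposite values. While at most $n/4$ nodes of a clique differ from its initial value, each of its nodes differs at the next step with probability at most $f(1/4+1/n)$. For large $n$ this is below $1/4$ by a margin depending only on $\eps_0$. By Hoeffding's inequality, the probability of exceeding $n/4$ in one step is exponentially small in $n$. For $K\geq8$ we have $f(1/3)\leq2^{-K}$, and a union bound over subsets improves this probability to $2^n2^{-Kn/4}\leq2^{-Kn/8}$.

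For $K<1$, use the complete graph and start with half of the nodes at one. The function $f$ maps $[1/4,3/4]$ into its interior with a margin depending only on $\eps_0$, so Hoeffding's inequality applies again.
\end{proof}
\noindent On the two-clique network, agreement thus takes polynomial time for $K=1$ and exponential time for $K=4$. The monotonicity in $K$ obtained in \cite{Tu} under the well-mixed approximation does not extend to general topologies.

For small $\eps$ we use the following network. Fix a large even constant $D$, and then a large power of two $A$. Let $L$ be the power of two with $1\leq\eps L^2<4$, and put
\begin{equation}
s=L/A=2^J,\qquad r=\lfloor N/(6L)\rfloor,\qquad w=rL.
\end{equation}
\begin{enumerate}
\item Take two \emph{cores} $W$ and $W'$, called left and right. Each is a $D$-regular graph on $w$ nodes whose nontrivial adjacency eigenvalues have modulus at most $3\sqrt D$. Such graphs exist for all large $w$ \cite[Thm.~1.3]{Alon}.
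\item Split each core into $r$ groups of $L$ nodes, and make each group the set of leaves of a complete binary tree.
\item Pair the $r$ left roots with the $r$ right roots, and join each pair by a path with positions $0,1,\ldots,L$.
\item On each path and for $1\leq i\leq J$, add new nodes so that each of the positions $2^i$ and $L-2^i$ belongs to its own clique of size $s_i$. Here $s_J=s$, and $s_i=\lceil(s2^i/J)^{1/2}\rceil$ for $i<J$. We call the new nodes \emph{private}.
\end{enumerate}
For small $\eps$ the network has at most $6w\leq N$ nodes. Informally, the largest cliques store the decision, and a core amplifies their majority when $K>1$ and their minority when $K<1$. The smaller cliques keep backward walks apart while they travel from a core to the largest cliques. The resulting barrier is proportional to the number $r$ of paths.

\begin{thm}\label{lower}
There is an absolute $\eps_0>0$ such that $\log T^\star(N,K)\geq c\sqrt\eps\,N$ whenever $0<\eps\leq\eps_0$ and $\sqrt\eps\,N\geq C\log^2(1/\eps)$.
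\end{thm}
\begin{proof}
See Appendices \ref{appD} and \ref{appE}.
\end{proof}
\noindent If the last condition fails, then either $\sqrt\eps N\leq1$ or $1/\eps<N^2$. In both cases $\sqrt\eps N=O(\log^2N)$, and the lower bound in (\ref{maineq}) is trivial.

\section{Diffusion Strategy with Decision-Making}
In the modified diffusion strategy of \cite{Tu}, node $l$ takes a least-mean-squares step of size $\mu_l$, using temporally independent regressors of covariance $R_{u,l}>0$. Node $k$ then averages over its neighbors with a primitive left-stochastic matrix. It uses the updated estimate of neighbor $l$ if $l$ observes the model that $k$ desires, and the previous estimate otherwise. Suppose $0<\mu_l<2/\rho(R_{u,l})$ for all $l$, where $\rho$ is the spectral radius. Theorem 1 of \cite{Tu} shows that, if all nodes desire the same observed model at all times, the mean error follows a stable homogeneous linear recursion. The assumption of prior agreement can now be replaced by a bound on the delay.

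\begin{cor}
Let each node initially desire its observed model, and let the decisions follow (\ref{rule}) independently of the data. Denote the agreed model by $\boldsymbol w^\circ$ and the estimates by $\boldsymbol w_{k,t}$. There are $C_0<\infty$ and $\beta_0<1$, independent of $K$, such that in the Euclidean norm
\begin{equation}
\big|\E[\boldsymbol w^\circ-\boldsymbol w_{k,t}\mid\text{decisions}]\big|\leq C_0(1+\T)\beta_0^{\,t-\T}\qquad(t\geq\T).
\end{equation}
Moreover, $\Prb(\T>2nT^\star(N,K))\leq2^{-n}$ for all integers $n\geq1$.
\end{cor}
\begin{proof}
Each matrix $I-\mu_lR_{u,l}$ is a contraction, so the largest conditional mean estimate grows by at most a constant per step. From time $\T$ on, the stable recursion applies. It depends only on which nodes observe $\boldsymbol w^\circ$, so the number of other models is irrelevant. The tail bound follows from Markov's inequality and the Markov property.
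\end{proof}

\section{Concluding Remarks}
We determined the order of the worst-case exponent of the agreement time for every fixed $K\neq1$, and we showed that it vanishes like $|K-1|^{1/2+o(1)}$ at the linear rule. A designer who does not know the topology can guarantee polynomial time only by taking $K$ extremely close to one.

The bounds in (\ref{maineq}) do not match exactly. We have not decided whether the factor $\log(2/\eps)$ and the term $\log^2N$ can be removed, and we have not identified the best constants. The analysis also leaves out errors in the classification of neighbors.

\appendices
\section{Proof of Lemma \ref{schedule}}\label{appA}
Give each $k\neq v$ a parent with smaller $d$. This defines a tree rooted at $v$. Let the $G_l$ be independent nonnegative integers with $\Prb(G_l\geq j)=p2^{-j}$ for $j\geq1$. Put $G_l'=G_l+3b$ on $Y$ and $G'_l=G_l$ elsewhere, and define
\[
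e_k=\max_l\{G_l'-d(l)+d(k)\},\qquad t_k=2d(k)-e_k,
\]
where $l$ ranges over $k$ and its descendants. Since $e_k\geq G_k'$, we have $t_k\leq2d(k)$ and property 1. If $k'$ is the parent of $k$, then $e_{k'}\geq e_k-d(k)+d(k')$, which gives $t_{k'}<t_k$ and property 2.

The term of $\Sigma$ with $t=2d(k)-j$ is present exactly when $e_k\geq j$. A node $l\in\Nb_k$ belongs to $S_{t-1}$ if $G_l\geq j+2b+1$. The number $Z$ of such nodes is binomial with parameters $n_k$ and $\pi=p2^{-j-2b-1}$, so
\[
\E\frac{n_k}{\max\{1,Z\}}\leq\E\frac{2n_k}{Z+1}\leq\frac2\pi.
\]
Both $e_k$ and $Z$ increase with the $G_l$. By the inequalities of Harris and Jensen, the expectation of the term is at most $\Prb(e_k\geq j)(1+\log(2/\pi))$.

The ancestors of a node have distinct values of $d$. Therefore $\sum_k\Prb(e_k\geq j)\leq\sum_l\E(G_l'-j+1)_+$. Summing over $j\geq1$ gives
\[
\E\Sigma\leq C\sum_l\E\big[(G_l')^2(G_l'+b+\log(2/p))\big].
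\]
This is at most the right side of (\ref{cost}), so some realization satisfies (\ref{cost}).

\section{Proof of Lemma \ref{density}}\label{appB}
Call a node \emph{light} if $n_k\leq m$, and \emph{heavy} otherwise.

\emph{Step 1: heavy nodes.} Call a time \emph{crowded} if more than $16N/m$ walks are at heavy nodes. Let $\lambda_l$ be the expected number of these walks that move to $l$. Each does so with probability at most $1/m$, so none does with probability at least $(1-1/m)^{m\lambda_l}$. The expected number of walks lost at $l$ is thus at least
\[
\lambda_l-1+e^{-(1+1/m)\lambda_l}.
\]
For large $m$, this convex function is positive at $8/m$ and has slope at least $1/m$ there. Bounding it by its tangent and summing over $l$ shows that a crowded time loses at least $8N/m^2$ walks in expectation. The expected number of crowded times is therefore at most $m^2/8$. With probability at least $1-1/m$, fewer than $\tau/4$ of the times $1,\ldots,\tau$ are crowded.

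\emph{Step 2: two inequalities.} The Dirichlet form of $P^2$ is
\[
\mathcal E(\phi)=\|\phi\|^2-\|P\phi\|^2=\sum_l\sum_{k\in\Nb_l}\big(\phi(k)-P\phi(l)\big)^2.
\]
Put $\mu=m^{-2}$, $\mathcal E_\mu(\phi)=\mathcal E(\phi)+\mu\sum_k\phi(k)^2$, and $\Delta\phi(k)=n_k(\phi-P^2\phi)(k)$.

For a node $a$, take a subtree with $m$ nodes rooted at $a$. For each child $l$, keep the two terms of $\mathcal E$ in which $k$ is $l$ or its parent. This shows that the squared increments of $\phi$ along the edges of the tree sum to at most $2\mathcal E(\phi)$. Hence $\phi(a)^2\leq4m\mathcal E(\phi)+2\phi(k)^2$ for each $k$ in the tree, and averaging over $k$ gives
\begin{equation}\label{point}
\phi(a)^2\leq4m\,\mathcal E_\mu(\phi).
\end{equation}

For a set $S$, let $h_S$ equal one on $S$ and satisfy $(\Delta+\mu)h_S=0$ elsewhere. It is the probability that the chain $P^2$ hits $S$, when it is killed with probability $\mu/(n_k+\mu)$ at each visit to $k\notin S$. The function $e=(\Delta+\mu)h_S$ is nonnegative, is supported on $S$, and has sum $\mu\sum_kh_S(k)\leq\mu N$. For $a\in S$, the function $\phi=h_S-h_{S\setminus a}$ satisfies $\mathcal E_\mu(\phi)=\phi(a)e(a)$. By (\ref{point}), $\phi(a)\leq4me(a)$. Therefore
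\begin{equation}\label{static}
\sum_{a\in S}\big(1-h_{S\setminus a}(a)\big)\leq4N/m.
\end{equation}

Next, let $\phi$ vanish on $S$ and put $u=1-h_S$, which is positive off $S$. With $\phi^2/u$ read as zero on $S$, we have
\[
(\phi(k)-\phi(l))^2\geq(u(k)-u(l))\left(\frac{\phi(k)^2}{u(k)}-\frac{\phi(l)^2}{u(l)}\right).
\]
Summing against the conductances $n_kP^2(k,l)$ gives
\[
\mathcal E(\phi)\geq\sum_{k\notin S}\frac{\Delta u(k)}{u(k)}\phi(k)^2\geq\mu\sum_kh_S(k)\phi(k)^2.
\]
Let $H_S$ equal $h_S$ on light nodes and zero on heavy nodes. It follows that $\|P\phi\|\leq\|e^{-H_S/(2m^3)}\phi\|$. In other words, the operator
\begin{equation}\label{contract}
\phi\mapsto P\big(1_{S^c}\,e^{H_S/(2m^3)}\phi\big)
\end{equation}
has norm at most one. We use it against moving targets, following the idea of Oliveira \cite{Oliveira}.

\emph{Step 3: counting.} Let $n=\lceil40N/m\rceil$. Suppose that fewer than $\tau/4$ times are crowded and that at least $n+16N/m$ walks remain at time $\tau$. Let $t^*\leq\tau$ be the last uncrowded time. There are $n$ starting nodes whose walks do not meet up to time $t^*$ and are then at light nodes. At each uncrowded time, (\ref{static}) shows that their set of positions $S$ satisfies $\sum_{a\in S}H_{S\setminus a}(a)\geq n/2$.

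Color these walks red or blue independently and uniformly. The first point of $S\setminus a$ hit by the killed chain is red with probability $1/2$. Hence some coloring satisfies
\begin{equation}\label{color}
\sum_{t=1}^{t^*}\ \sum_{\text{blue }a}H_{S^{\rm red}_t}(X^a_t)\geq n\tau/16,
\end{equation}
where $X^a$ is the walk started at $a$ and $S^{\rm red}_t$ is the set of red positions.

We bound the probability of this event by a union bound. Until they meet, the walks are independent. Fix $t^*$ and the red trajectories. Give a blue walk the weight $\exp\big(\sum_tH_{S^{\rm red}_t}(X_t)/(2m^3)\big)$ if it avoids the red walks and ends at a light node, and weight zero otherwise. By (\ref{contract}), the expected weights sum, over all starting nodes, to at most
\[
\Big(\sum_k1/n_k\Big)^{1/2}\|1_{\rm light}\|\leq N\sqrt m.
\]
Summing over $t^*$ and over the starting sets with $j$ blue nodes, the probability is at most
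\[
\tau\sum_{j=0}^n\frac{N^{n-j}}{(n-j)!}\frac{(N\sqrt m)^j}{j!}\,e^{-n\tau/(32m^3)}\leq\tau\Big(\frac{2eN\sqrt m}{n}\Big)^nm^{-7n}\leq\frac1m,
\]
since $\tau\leq m^4$ for large $m$. The expected number of walks is therefore at most $n+16N/m+2N/m\leq60N/m$.

\section{Proof of Theorem \ref{near}}\label{appC}
By Theorem \ref{upper}, we may assume that $m=\min\{N,\lceil\eps^{-1/2}\rceil\}$ exceeds any given absolute constant; at $\eps=0$ we take $m=N$. Take $\tau$ from Lemma \ref{density}, and put $p=m^{-14}$ and $\eta=p^5$. Fix a node $v$.

\emph{Step 1: levels.} Let $B_0=\{v\}$, and $B_j=\emptyset$ for $j<0$. To construct $B_{j+1}$, begin with $B_j$ and its neighbors. Then repeatedly add any outside node $l$ for which
\begin{equation}\label{flux}
\sum_{k\in B_j}\Prb_k(\text{the walk first leaves the current set at $l$, within $\tau$ steps})\geq\eta.
\end{equation}
The \emph{level} of a node is the first $j$ for which it lies in $B_j$. Levels of neighbors differ by at most one. Let $j^*<N$ be the largest level. The construction has two properties.
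\begin{itemize}
\item[(P1)] For the final set $B_{j+1}$ and each $l\notin B_{j+1}$, the sum in (\ref{flux}) is below $\eta$.
\item[(P2)] From $l\in B_{j+1}$, the walk reaches $B_j$ within $\tau$ steps without leaving $B_{j+1}$ with probability at least $\eta/(\tau n_l)$.
\end{itemize}
Property (P2) is immediate for neighbors of $B_j$. For the other nodes, reverse the paths in (\ref{flux}) and divide by the number $\tau$ of possible lengths.

If $pN<1$, put $Y_0=\emptyset$. Otherwise choose $Y_0\ni v$ with $|Y_0|\leq6pN$ such that every node with $n_k>p^{-2}$ either lies in $Y_0$ or has at least $pn_k/2$ neighbors in it. To obtain such a set, select each node with probability $p$, and then add $v$ and the nodes that violate the condition. By Chebyshev's inequality, each node violates it with probability at most $4p$.

\emph{Step 2: moves.} Let $Y\supseteq Y_0$ be a set to be specified. For $0\leq j<j^*$, \emph{move $j$} is the following process on the times $0,\ldots,3\tau$. Nodes of $Y$ with levels in $[j-2,j+3]$ are held at one. All other nodes outside $B_{j+2}$ are held at zero. The remaining nodes start at one if they lie in $B_j$ and at zero otherwise, and they update normally. Define the events
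\begin{align*}
E_j^a&:\ \text{$B_{j-3}$ has the value one at all times},\\
E_j^b&:\ \text{$B_{j+1}$ has the value one at time $3\tau$},
\end{align*}
and put $E_j=E_j^a\cap E_j^b$. We write $\Prb_K$ for the law of the move with exponent $K$, and $\Prb_1'$ for the law with exponent one when $B_{j-3}$ is also held at one. With the same uniform variables, the two processes with exponent one coincide on $E_j^a$. Harris's inequality therefore gives
\begin{equation}\label{harris}
\Prb_1(E_j)\geq\Prb_1(E_j^a)\,\Prb_1'(E_j^b).
\end{equation}
We estimate the two factors with backward walks, using independent choices for different moves.

\emph{Step 3: the first factor.} For $j-3\leq i\leq j-1$, start a backward walk from every node of $B_i$ at every time of move $j$. Follow it for at most $\tau$ steps, ignoring the held values. If it leaves $B_{i+1}$, call the first node that it visits outside $B_{i+1}$ a \emph{leak}. This node has level $i+2$, so a given node can be a leak in only three moves. By (P1), the expected number of leaks over all moves is at most $9\tau\eta N$.

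Thus there are at most $pN$ leaks with probability at least $1/2$. There are at most $(e/p)^{pN}$ sets of that size. Hence some fixed $Y_a$ with $|Y_a|\leq pN$ contains all leaks with probability at least $\frac12(e/p)^{-pN}$. Suppose this happens and $Y\supseteq Y_a$. Follow a backward walk from $B_{j-3}$ in at most three periods of $\tau$ steps. It stays in $B_j$ until it reaches time zero or a leak, and leaks are held at one. Therefore
\begin{equation}\label{first}
\prod_j\Prb_1(E_j^a)\geq\tfrac12(e/p)^{-pN}.
\end{equation}

\emph{Step 4: the second factor.} In each move, run the backward walks from all nodes at time $3\tau$ down to time $2\tau$. Let $Z_j$ be the set of their final positions that lie in $B_{j+2}\setminus B_{j-3}$. By Lemma \ref{density}, $\E\sum_j|Z_j|\leq300N/m$. Define leaks as before, now for the walks from $B_{j+1}$ that leave $B_{j+2}$. Their expected total number is at most $\eta N$.

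As in Step 3, there is a fixed $Y_b$ with $|Y_b|\leq pN$ such that, with probability at least $\frac12(e/p)^{-pN}$, it contains all these leaks and $\sum_j|Z_j|\leq1200N/m$. We now set $Y=Y_0\cup Y_a\cup Y_b$. On the event just described, $E_j^b$ holds under $\Prb_1'$ as soon as $Z_j$ has the value one at time $2\tau$.

We claim that under $\Prb_1'$ each $k\in B_{j+2}$ has the value one at time $2\tau$ with probability at least $m^{-C}$. It suffices to steer its backward walk, avoiding nodes held at zero, either to a node held at one or to $B_j$ at time zero. There are three cases.
\begin{itemize}
\item At a node $l\neq v$ with $n_l\leq p^{-2}$, use (P2) to descend one level, with probability at least $\eta p^2/\tau$. Two descents reach $B_j$ in the available time. Further descents remain in $B_j$, and at most five in total reach $B_{j-3}$ or $v$.
\item At a node with $n_l>p^{-2}$ that is not already held at one, step into $Y_0$ with probability at least $p/2$. The node reached is held at one.
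\item At $v$, we are done if $j\geq3$ or $pN\geq1$, since $v$ is then held at one. Otherwise $N<1/p$. Reversibility gives $P^u(v,v)\geq N^{-2}$ for even $u$, and the self-loop then gives $P^u(v,v)\geq N^{-3}>p^3$ for all $u$. By (P1), the walk from $v$ leaves $B_1$ within $\tau$ steps with probability less than $p^4$. So it can return to $v$ after any prescribed $u\leq\tau$ steps, staying in $B_1$, with probability at least $p^3/2$. Two such returns use up the remaining time.
\end{itemize}
This proves the claim. The state at time $2\tau$ is independent of the later choices, so Harris's inequality yields
\begin{equation}\label{second}
\prod_j\Prb_1'(E_j^b)\geq\tfrac12(e/p)^{-pN}m^{-CN/m}.
\end{equation}

\emph{Step 5: change of exponent.} Let $0<x<1$ and $\lambda=\log(x/(1-x))$. Differentiating $f$ in $K$ gives $|f(x)-x|\leq\eps|\lambda|e^{-\min\{1,K\}|\lambda|}$, while $f(x)(1-f(x))\geq e^{-K|\lambda|}/4$. For $\eps\leq1/2$ it follows that
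\[
\frac{x^2}{f(x)}+\frac{(1-x)^2}{1-f(x)}=1+\frac{(f(x)-x)^2}{f(x)(1-f(x))}\leq1+4\eps^2\lambda^2e^{-|\lambda|/2}\leq1+9\eps^2.
\]
On $E_j$, only nodes of $B_{j+2}\setminus B_{j-4}$ can update with $0<x_k<1$. Applying the Cauchy--Schwarz inequality over trajectories $\omega$, we obtain
\[
\Prb_1(E_j)^2\leq\Prb_K(E_j)\sum_{\omega\in E_j}\frac{\Prb_1(\omega)^2}{\Prb_K(\omega)}\leq\Prb_K(E_j)\,e^{27\eps^2\tau|B_{j+2}\setminus B_{j-4}|}.
\]
Each node lies in at most six of these sets. Together with (\ref{harris})--(\ref{second}), this gives
\begin{equation}\label{moves}
\prod_j\Prb_K(E_j)\geq\exp\big(-C(1/m+\eps^2m^3)N\log m\big).
\end{equation}

\emph{Step 6: releasing the held nodes.} Run move $j$ on the times $[3\tau j,3\tau(j+1)]$. If $pN<1$, then $Y$ is empty. By monotonicity and the Markov property, (\ref{moves}) is then a lower bound on the probability of reaching the all-one state from $\{v\}$ by time $3\tau j^*$.

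Suppose $pN\geq1$, so that $|Y|\leq8pN$. For $k$ of level $i\geq1$, let $\delta(k)$ be its distance to $B_{i-1}$ inside $B_i$. By (P2), $1\leq\delta(k)\leq\tau$. Put
\[
d(k)=6\tau+\tfrac32\tau(i-1)+\delta(k),\qquad d(v)=6\tau.
\]
Lemma \ref{schedule} applies with $b=7\tau$ and gives $\Sigma\leq Cm^{12}pN\leq CN/m$. Every node of level $i\geq0$ satisfies $3\tau(i+3)<2d(k)\leq3\tau(i+4)$. For $k\in Y$, the interval $[t_k,2d(k))$ therefore covers all moves in which $k$ is held at one.

Start with a single one at $v$ at time $t_v<0$, and hold every node $k$ at one during $[t_k,2d(k))$. By monotonicity, all the events $E_j$ occur with probability at least (\ref{moves}). On these events a node of level $i$ has the value one from time $3\tau(i+3)$ to the end, so $S_t$ has the value one at every time $t$. By the observation after Lemma \ref{schedule}, each such trajectory keeps at least a fraction $e^{-(1+K)\Sigma}$ of its probability when no node is held.

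In both cases the duration is at most $N^C$. Lemma \ref{reduce} now gives
\[
\log\E\T\leq C(1/m+\eps^2m^3)N\log m+C\log N,
\]
and our choice of $m$ yields the upper bound in (\ref{maineq}).

\section{Random Walk on the Slow Network}\label{appD}
In the last two appendices, $C$ does not depend on $D$ or $A$, and $o(1)$ refers to $\eps\to0$ with $D$ and $A$ fixed. Let $\Omega=(D+2)w$ be the volume of a core. The nodes outside the cores and cliques have volume at most $11w$.

For a clique $Q$ at position $2^i$ or $L-2^i$, put $R_Q=2^i$ and let $V_Q=s_i^2+2$ be its volume. Then
\begin{equation}\label{sizes}
V_Q/R_Q\geq s/J,\qquad\sum_QV_Q/R_Q\leq Cw.
\end{equation}
For a left clique, let $\chi_Q$ equal one on $Q$, decrease linearly along its path to zero at positions $2^{i-1}$ and $2^{i+1}$, and vanish elsewhere. Define it symmetrically for a right clique. Direct computation gives
\begin{equation}\label{tent}
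\sum_kn_k|(P\chi_Q-\chi_Q)(k)|=\frac6{R_Q},\quad\langle\chi_Q,(I-P)\chi_Q\rangle=\frac3{R_Q},\quad\|\chi_Q-1_Q\|^2\leq5R_Q.
\end{equation}
Let $X_t$ be the walk started uniformly on $W$. Then $\Prb(X_t=k)=n_kh_t(k)$, where $h_t=P^th_0$ and $h_0=1_W/\Omega$. Put $t_0=s^3$.

\begin{lem}\label{walk}
For small $\eps$, every node $k$ satisfies $\sum_{t\leq t_0}h_t(k)\leq Cs/r$. Two independent copies of $X$ meet by time $t_0$ with probability at most $CD^2AJ^2/r$.
\end{lem}
\begin{proof}
Group together the nodes of each core, of each tree depth, of each path position, and the private nodes at each position. The groups extend across all $r$ paths, with left and right kept apart. The matrix $P$ preserves functions that are constant on these groups. In particular, $h_t$ takes a single value $\bar h_t=\langle h_0,P^th_0\rangle$ on $W$. Decomposing at the first visit to $W$ shows that $t\mapsto h_t(k)$ is the convolution of $\bar h$ with a probability distribution. Hence, for every $k$,
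\begin{equation}\label{young}
\sum_{u\leq t}h_u(k)\leq\gamma(t)\triangleq\sum_{u\leq t}\bar h_u,\qquad\sum_{t\leq2t_0}h_t(k)^2\leq H\triangleq\sum_{t\leq2t_0}\bar h_t^2.
\end{equation}

Let $\theta=1-1/(2t)$ and $\phi=(I-\theta P)^{-1}h_0$, and let $\bar\phi$ be the value of $\phi$ on $W$. Then $\gamma(t)\leq2\bar\phi$ and
\[
\bar\phi=\theta\langle\phi,(I-P)\phi\rangle+(1-\theta)\|\phi\|^2.
\]
Compare $\bar\phi$ with the value of $\phi$ on the private nodes at position $2^i$. Along the groups in between, the reciprocals of the numbers of connecting edges sum to at most $(2^i+2)/r$. By the Cauchy--Schwarz inequality,
\[
\bar\phi^2\leq\frac{C2^i}r\langle\phi,(I-P)\phi\rangle+\frac C{rs_i^2}\|\phi\|^2.
\]
Consequently $\gamma(t)\leq(C/r)(2^i+t/s_i^2)$ for every $i$. Taking $i=J$ proves the first claim.

For $L<t\leq2t_0$, take $2^i$ to be the largest power of two not exceeding $\min\{s,(tJ/s)^{1/2}\}$. This gives $\gamma(t)\leq(C/r)(tJ/s)^{1/2}$. The values $\bar h_{2u}=\|h_u\|^2$ decrease, and $\bar h_{2u+1}\leq\bar h_{2u}$, so $\bar h_t\leq2\gamma(t)/t$. For $t\leq L$ we use $\bar h_t\leq1/w$. Summing the squares gives
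\[
H\leq CJ^2/(r^2s).
\]

By (\ref{young}), a meeting outside the cliques has probability at most $H\sum_{k\notin\bigcup Q}n_k^2\leq CHD^2w$.

Now fix a clique $Q$. Since $1-\lambda^t\leq t(1-\lambda)$ on $[-1,1]$, relation (\ref{tent}) gives $\langle\chi_Q,P^t\chi_Q\rangle\geq3V_Q/4$ for $t\leq V_QR_Q/12$. By (\ref{sizes}) and (\ref{tent}), the same bound holds for $1_Q$ up to an error $o(V_Q)$. Also $P(k,l)\geq(1-o(1))n_l/V_Q$ for $k,l\in Q$. Thus a walk started anywhere in $Q$ is in $Q$ with probability at least $1/2$ at each such time.

After a meeting in $Q$, the two walks are therefore both in $Q$ for at least $V_QR_Q/48$ of the next $t_0$ steps in expectation. On the other hand, (\ref{young}) gives $\sum_{t\leq2t_0}\Prb(X_t\in Q)^2\leq V_Q^2H$. A meeting in $Q$ by time $t_0$ thus has probability at most $48HV_Q/R_Q$. Summing over $Q$ with (\ref{sizes}), and using $w=rAs$, proves the second claim.
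\end{proof}

\section{Proof of Theorem \ref{lower}}\label{appE}
We use a Lyapunov function with averaging corrections, in the manner of \cite{Kushner}. Choose $D$ large, then $A\geq CD^2$, and then $\eps_0$ small. The hypothesis of the theorem allows us to assume $r\geq CD^3AJ^2$, so the meeting probability in Lemma \ref{walk} is at most $1/D$. Put
\[
\sigma=\operatorname{sign}(K-1),\quad\psi=\eps/D^2,\quad a_k=x_k(1-x_k),\quad F(x)=18x^2-x/2.
\]
Let $\zeta$ equal one on $W$, on its trees, and on the positions up to $L/4$ together with their cliques. Let it vanish on the mirror image of this set and be linear in between. Then $\sum_kn_k|(P\zeta-\zeta)(k)|=4r/L$.

For a state $g$, let $y(g)$ be the fraction of ones in $W$. Write $\E_1$ for expectation under the voter model started at $g$, and define
\begin{align*}
M(g)&=\langle\zeta,g\rangle,\qquad z(g)=M(g)/M(1),\qquad\Phi(g)=\sum_Q\langle\chi_Q,g\rangle^2,\\
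\Psi(g)&=\sum_{t<t_0}\Big(1-\frac{t+1}{t_0}\Big)\E_1F(y(\g_t)),\qquad\bar F(g)=\frac1{t_0}\sum_{t<t_0}\E_1F(y(\g_t)),\\
U&=\sigma\psi M+\psi\eps\Omega\,\Psi-9\psi^2\Phi.
\end{align*}
Here $M(1)=(1+o(1))rs^2$ is half of the total volume. All but $o(rs^2)$ of the total volume lies on the private nodes of the largest cliques.

\emph{Step 1: drift under the voter model.} Write $\mathcal LU(g)=\E_1U(\g_1)-U(g)$. Then
\begin{equation}\label{drifts}
|\mathcal LM|\leq4r/L\leq4\eps w,\qquad\mathcal L\Psi=\bar F-F(y),\qquad\mathcal L\Phi\geq\sum_{k\in\bigcup Q}n_k^2a_k-Cw.
\end{equation}
The middle identity follows by summation by parts. For the last bound, the next value of $\langle\chi_Q,g\rangle$ has variance at least $\sum_{k\in Q}n_k^2a_k$. Its mean differs by at most $6/R_Q$ from the current value, which is at most $2V_Q$. Summing over $Q$ with (\ref{sizes}) gives the bound.

We next show that
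\begin{equation}\label{average}
\bar F\leq F(z)+C/D.
\end{equation}
Let $\delta_t$ be the probability that $X_t$ is not a private node of one of the largest left cliques. Since $h_t$ is constant on those nodes and $\E_1y(\g_t)=\E g(X_t)$, we have $|\E_1y(\g_t)-z|\leq\delta_t+o(1)$. By Lemma \ref{walk}, the time average of the probability of being outside the private nodes of all the largest cliques is $o(1)$. The probability of being in a right clique at a time $t\leq t_0$ is at most
\[
\langle h_t,1-\zeta\rangle=\sum_{u<t}\langle h_u,\zeta-P\zeta\rangle\leq\frac{Cs}r\cdot\frac{4r}L\leq\frac CA.
\]
So $\delta_t$ has average at most $C/A+o(1)$. Finally, the variance of $y(\g_t)$ is at most the probability that two copies of $X$ meet by time $t$, which is at most $1/D$. Since $F$ is quadratic, (\ref{average}) follows.

\emph{Step 2: bounded differences.} Changing $g(k)$ changes $y(\g_t)$ by $n_kh_t(k)$ in expectation, when the same voter choices are used. As $|F'|\leq36$ on $[0,1]$, Lemma \ref{walk} shows that $\Psi$ changes by at most $Cn_ks/r$. Each node lies in the support of at most two functions $\chi_Q$, so $\Phi$ changes by at most $Cs^2n_k$. Now $\eps\Omega s/r\leq CD/A$ and $\psi s^2\leq4/A^2$. Hence changing $g(k)$ changes the correction $U-\sigma\psi M$ by at most $\psi n_k/D$, and changes $U$ by at most $2\psi n_k\leq1$.

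\emph{Step 3: drift under the quorum rule.} Let $b_k=f(x_k)-x_k$. Whenever $0<x_k<1$, we have $|\log(x_k/(1-x_k))|\leq\log n_k$. For small $\eps$ we also have $n_k^\eps\leq2$. Differentiation in $K$ then gives
\[
f(x_k)(1-f(x_k))\leq2a_k,\qquad|b_k|\leq\min\{\eps,\,2\eps a_k\log n_k\}.
\]
In a core, $x_k$ takes at most $D+3$ values, so uniformly in $g$,
\[
\sigma b_k=\eps a_k\log\frac{x_k}{1-x_k}+o(\eps)\leq\eps F(x_k)+o(\eps).
\]
Here the first term is read as zero at $x_k\in\{0,1\}$, and the inequality is checked separately for $x_k\leq1/4$ and $x_k>1/4$.

For $k\in W$, the number $x_k$ is within $2/D$ of the average of $g$ over the $D$ expander neighbors of $k$. These averages have mean $y$ and mean square at most $y^2+9/D$, by the eigenvalue bound. Hence
\[
\sigma\sum_{k\in W}n_kb_k\leq\eps\Omega\,(F(y)+C/D).
\]
In the cliques, $2n_k|b_k|\leq\psi n_k^2a_k$ for small $\eps$, because the clique sizes tend to infinity.

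Let $\E_K$ denote expectation under the quorum rule. Change the law of the next state one node at a time. By Step 2, the correction contributes at most $(\psi/D)\sum_kn_k|b_k|$, and we obtain
\[
\E_KU(\g_1)-\E_1U(\g_1)\leq\psi\eps\Omega\,(F(y)+C/D)+\psi^2\sum_{k\in\bigcup Q}n_k^2a_k.
\]
Now reveal the next state one node at a time, and apply $e^u\leq1+u+u^2$ for $|u|\leq1$ to the resulting martingale increments. This gives
\[
\log\E_Ke^{U(\g_1)}\leq\E_KU(\g_1)+8\psi^2\sum_kn_k^2a_k.
\]
The nodes outside the cliques contribute at most $C\psi^2D^2w\leq C\psi\eps\Omega/D$ to the last term. Combining these bounds with (\ref{drifts}), the sums over the cliques cancel, and so do the terms $F(y)$. By (\ref{average}), every state satisfies
\begin{equation}\label{lyap}
\log\E_Ke^{U(\g_1)}-U(g)\leq\psi\eps\Omega\,(F(z)+C/D).
\end{equation}

\emph{Step 4: the barrier.} On $0.01\leq z\leq0.02$ we have $F(z)\leq-0.002$, so the right side of (\ref{lyap}) is negative for large $D$. Put
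\[
\Gamma=\psi M(1)\geq r/(2A^2D^2).
\]
Write the interval above as $\beta\leq\sigma z\leq\beta+0.01$, with $\beta=0.01$ if $K>1$ and $\beta=-0.02$ if $K<1$. By Step 2, we may add a constant to $U$ so that
\[
\Gamma\sigma z\leq U\leq\Gamma(\sigma z+2/D).
\]
The right side of (\ref{lyap}) is always at most $o(\Gamma)$. Thus $\E_Ke^{U(\g_1)}\leq e^{\Gamma(\beta+3/D)}$ whenever $\sigma z(g)<\beta$.

Start from a state with $\sigma z<\beta$, and stop when $\sigma z>\beta+0.01$. Each step adds at most $e^{\Gamma(\beta+3/D)}$ to the expectation of $e^U$ for the stopped process. For $D\geq600$, Markov's inequality shows that the process has stopped by time $t$ with probability at most $(t+1)e^{-\Gamma/200}$.

If $K>1$, start with zeros on the left cliques and ones on the right cliques. Reaching the all-one state requires crossing the barrier. The all-zero state is treated by exchanging both the sides and the values. If $K<1$, start with $z=1/2+o(1)$. Reaching the all-zero state requires crossing the barrier, and the all-one state is treated by exchanging the values. In both cases
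\[
\Prb(\T\leq t)\leq2(t+1)e^{-\Gamma/200}.
\]
Since $r\geq\sqrt\eps N/24$, and $D$ and $A$ are absolute constants, the theorem follows.

\end{document}
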